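\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mdp}{\mathcal{M}}
\newcommand{\sinit}{s_\iota}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\val}{\mathit{val}}
\newcommand{\reach}{\mathrm{Reach}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the ETR-Completeness of Reachability\\
in Parametric Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
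This paper revisits parameter synthesis for parametric Markov chains (pMCs) and
parametric Markov decision processes (pMDPs): do some parameter values bring a
reachability probability above, or below, a threshold? Winkler, Junges, P\'erez
and Katoen proved this problem complete for the existential theory of the reals
(ETR), both for pMCs with non-strict thresholds and for pMDPs with thresholds of
any kind that must hold under all schedulers. We give a short proof that starts
from the definition of ETR and imports no result from real algebraic geometry.
A single reduction to acyclic pMCs serves all four comparison operators and both
parameter domains, so it also covers pMCs with strict thresholds. Its only
quantitative ingredient is an elementary estimate for a characteristic
polynomial.
\end{abstract}

\section{Introduction}

Markov chains (MCs) describe systems that evolve at random, and Markov decision
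processes (MDPs) add choices made by a scheduler. A designer often knows that
two transitions are governed by the same coin without knowing the bias of that
coin. \emph{Parametric} MCs and MDPs (pMCs, pMDPs) record this knowledge by
letting transitions share unknowns~\cite{Daws04}.

The associated synthesis problem asks for values of the unknowns under which the
probability of reaching a target meets a threshold. It has many variants. The
comparison may be strict or not, it may be required of one scheduler or of all,
and the values $0$ and $1$ may be allowed or forbidden. The main results of
Winkler, Junges, P\'erez and Katoen~\cite{WJPK19,JKPW21} are that the problem is
ETR-complete for pMCs with non-strict comparisons, even acyclic ones, and for
pMDPs with any comparison required of all schedulers, even acyclic ones with one
non-deterministic state.

This paper proves both results, and all other entries of
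Table~\ref{tab:landscape}, by one reduction. It consists of three short
constructions.
\begin{enumerate}
\item Homogenisation and repeated squaring turn a sentence into a non-negative
polynomial. It has a zero in the open unit cube if the sentence is true, and no
zero otherwise (Lemma~\ref{lem:nonstrict}).
\item Adding a nested polynomial $z_\ell(z_\ell+z_{\ell-1}(z_{\ell-1}+\cdots))$
lowers the minimum just enough to make the comparison strict
(Lemma~\ref{lem:strict}).
\item A pMC that samples a term of a polynomial $f$, and tosses a fair coin when
the term fails, reaches its target with probability $\frac12$ plus a positive
multiple of $f$ (Lemma~\ref{lem:coin}).
\end{enumerate}
The first two steps rest on the same bound, Lemma~\ref{lem:min}, which we prove
in full. The only outside fact we use is the Bellman equation for finite MDPs,
and it enters only in the proof of membership in ETR.

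\paragraph{Related work.}
The hardness proofs in~\cite{WJPK19} import two results that depend on effective
real algebraic geometry: the hardness of quadratic systems in a
ball~\cite[Lemma~3.9]{Sch13}, and a bound on the distance between semi-algebraic
sets~\cite[Corollary~3.8]{SS17}. Lemma~\ref{lem:min} replaces both. Starting from
a problem that is already bounded, such as ETR-INV~\cite{AAM22}, would leave this
work inside the citation. We also do without Chonev's rewriting of negative
monomials~\cite{Cho19} and the gadgets that shift thresholds. For strict
comparisons, we need neither non-determinism nor the separate reduction from 3SAT
with its semi-continuity argument.

Several of our ingredients have known sources. Scaling by a number obtained
through repeated squaring is the usual way to bound a system of
equations~\cite{Sch13}. The proof of Lemma~\ref{lem:min} follows the plan of
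Jeronimo and Perrucci~\cite{JP10}, who perturb by a sum of powers and study the
characteristic polynomial of a multiplication map. Up to constants, both our uses
of it are covered by~\cite[Theorem~1]{JPT13}. Our proof is shorter because we aim
at a crude bound. One norm estimate replaces the trace computations, one equation
$x^4=x$ handles the boundary, and a two-level objective handles the constraint.
Encoding a signed sum as the bias of a coin is familiar from counting
complexity~\cite{FFK94}. Our membership proof uses Bellman inequalities with
ranks, as do~\cite[Appendix~B]{WJPK19} and~\cite{CQSWWZ25}.

The exact complexity for pMCs with strict comparisons is left open
in~\cite{WJPK19,JKPW21}. However, Ouaknine and Worrell~\cite{OW14} had shown that
a single strict polynomial inequality on the cube is ETR-hard, and together with
Chonev's construction this already implies hardness for those pMCs. For this case
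too, our contribution is therefore the proof. Schaefer and
\v{S}tefankovi\v{c}~\cite[Lemmas~2.7 and~2.8]{SS24} obtain a single strict
inequality from a chain of approximate squarings. The nested polynomial of
step~2 plays the same role. Its minimum is found by completing a square, so no
error analysis is needed.

\section{Preliminaries}

Polynomials are given as lists of terms with coefficients in binary. The
\emph{norm} $\norm f$ of a polynomial is the sum of the absolute values of its
coefficients. It satisfies $\norm{f+g}\le\norm f+\norm g$ and
$\norm{fg}\le\norm f\,\norm g$. The \emph{closed cube} is $[0,1]^n$ and the
\emph{open cube} is $(0,1)^n$, where $n$ is the number of variables at hand.

\subsection{Parametric Markov models}

We use the model and notation of~\cite{WJPK19}.

\begin{definition}[Simple pMDP]
A \emph{simple pMDP} $\mdp=(S,X,\Act,\sinit,P)$ consists of finite sets of states
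$S$, parameters $X$ and actions $\Act$, an initial state $\sinit$, and labels
$P(s,a,s')$. Each label is a rational number in $[0,1]$, or is $x$ or $1-x$ for
some $x\in X$. Each state $s$ has a non-empty set $\Act(s)$ of enabled actions,
and $\sum_{s'}P(s,a,s')=1$ holds identically for $a\in\Act(s)$. If every state
has exactly one enabled action, $\mdp$ is a \emph{simple pMC}.
\end{definition}

We call $\mdp$ \emph{acyclic} if its only cycles are the self-loops of absorbing
states. The \emph{well-defined} instantiations are
$\Par^{\mathrm{wd}}=[0,1]^X$, and the \emph{graph-preserving} ones are
$\Par^{\mathrm{gp}}=(0,1)^X$. Substituting an instantiation $\val$ into the
labels gives an MDP $\mdp[\val]$. A \emph{scheduler} $\sigma$ picks an action
$\sigma(s)\in\Act(s)$ in each state, and $\Sigma$ is the finite set of
schedulers. We write $\Prob^\sigma_{\mdp[\val]}(\lozenge T)$ for the probability
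of reaching $T\subseteq S$ from $\sinit$ under $\sigma$, and drop $\sigma$ for
pMCs.

\subsection{Existential theory of the reals}

An \emph{existential sentence} has the form $\exists x_1\dots\exists x_n\,\psi$,
where $\psi$ is built with $\wedge,\vee,\neg$ from comparisons $<$ and $=$
between terms over $+,\cdot,0,1$ and the variables. ETR is the class of problems
that reduce, by polynomial-time many-one reductions, to deciding whether such a
sentence holds over $\RR$. We start from the standard normal form below
(cf.~\cite[Lemma~3.2]{SS17}). Its routine proof is in
Appendix~\ref{app:quartic}.

\begin{lemma}\label{lem:quartic}
From an existential sentence $\varphi$ one can compute in polynomial time an
integer polynomial $q$ of degree at most $4$ that is non-negative on $\RR^n$ and
has a real zero if and only if $\varphi$ is true.
\end{lemma}

\section{Problem landscape}

\paragraph{Decision problems.}
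The input is a simple pMDP $\mdp$ and a set $T$ of target states. For
$\mathcal Q\in\{\exists,\forall\}$, ${\bowtie}\in\{<,\le,\ge,>\}$ and
$*\in\{\mathrm{wd},\mathrm{gp}\}$, the problem
$\exists\mathcal Q\reach^{\bowtie}_*$ asks whether
\[
  \exists\,\val\in\Par^*\ \ \mathcal Q\,\sigma\in\Sigma.\quad
  \Prob^\sigma_{\mdp[\val]}(\lozenge T)\bowtie\tfrac12 .
\]
Its restriction to pMCs is $\exists\reach^{\bowtie}_*$.

\begin{theorem}\label{thm:main}
For every ${\bowtie}\in\{<,\le,\ge,>\}$ and $*\in\{\mathrm{wd},\mathrm{gp}\}$,
the problems $\exists\reach^{\bowtie}_*$, $\exists\exists\reach^{\bowtie}_*$ and
$\exists\forall\reach^{\bowtie}_*$ are ETR-complete. They are ETR-hard already
for acyclic simple pMCs.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|ll|c|c|}
\hline
 & & Result in~\cite{WJPK19} & Theorem~\ref{thm:main}\\
\hline\hline
pMC  & $\exists\reach^{\le/\ge}_*$        & ETR-complete    & ETR-complete\\
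     & $\exists\reach^{</>}_*$            & NP-hard, in ETR & ETR-complete\\
\hline
pMDP & $\exists\exists\reach^{\le/\ge}_*$ & ETR-complete    & ETR-complete\\
     & $\exists\exists\reach^{</>}_*$     & NP-hard, in ETR & ETR-complete\\
     & $\exists\forall\reach^{\bowtie}_*$ & ETR-complete    & ETR-complete\\
\hline
\end{tabular}
\caption{Reachability in simple models when the parameters are part of the input.}
\label{tab:landscape}
\end{table}

The upper bound is proved in Appendix~\ref{app:encoding}, with one formula for
all variants.

\begin{proposition}\label{pro:member}
All problems $\exists\mathcal Q\reach^{\bowtie}_*$ are in ETR.
\end{proposition}

\section{The expressiveness of acyclic pMCs}

The following lemma reduces questions about the sign of a polynomial to
reachability.

\begin{lemma}\label{lem:coin}
For every non-zero $f\in\ZZ[X]$ there is an acyclic simple pMC $\mdp_f$ with a
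target state $T$ such that
\[
  \Prob_{\mdp_f[\val]}(\lozenge T)=\frac12+\frac{f(\val)}{2\norm f}
  \qquad\text{for all }\val\in[0,1]^X .
\]
It can be built in time polynomial in the encoding length and the degree of $f$.
\end{lemma}

\begin{proof}
Write $f=\sum_j c_jm_j$ with monomials $m_j$ and $c_j\neq0$. The pMC has two
absorbing states $T$ and $\bot$, and a state $s_{1/2}$ that moves to each of them
with probability $\frac12$. With probability $|c_j|/\norm f$, the initial state
enters a fresh path that has one edge labelled $x$ for each factor $x$ of $m_j$,
counted with multiplicity. The source of such an edge moves to $s_{1/2}$ with the
remaining probability $1-x$. The last state of the path moves to $T$ if $c_j>0$,
and to $\bot$ if $c_j<0$.

Once entered, path $j$ is completed with probability $m_j(\val)$. So it leads to
$T$ with probability $\frac12+\frac12\operatorname{sgn}(c_j)\,m_j(\val)$.
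Averaging with the weights $|c_j|/\norm f$ gives the formula.
\end{proof}

\begin{example}
For $f=3xy-x$, the pMC in Figure~\ref{fig:coin} reaches $T$ with probability
$\frac34\cdot\frac{1+xy}2+\frac14\cdot\frac{1-x}2=\frac12+\frac f8$.
\end{example}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,initial text=,font=\small,
  every state/.style={minimum size=7mm,inner sep=1pt}]
  \node[state,initial]   (s)  at (0,0)      {$\sinit$};
  \node[state]           (a1) at (2,1.4)    {};
  \node[state]           (a2) at (5,1.4)    {};
  \node[state]           (a3) at (7.2,1.4)  {};
  \node[state,accepting] (T)  at (9.6,1.4)  {$T$};
  \node[state]           (b1) at (2,-1.4)   {};
  \node[state]           (b2) at (7.2,-1.4) {};
  \node[state]           (B)  at (9.6,-1.4) {$\bot$};
  \node[state]           (c)  at (5,0)      {$s_{1/2}$};
  \draw[->] (s)  -- node[above left] {$3/4$} (a1);
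  \draw[->] (s)  -- node[below left] {$1/4$} (b1);
  \draw[->] (a1) -- node[above] {$x$} (a2);
  \draw[->] (a2) -- node[above] {$y$} (a3);
  \draw[->] (a3) -- node[above] {$1$} (T);
  \draw[->] (b1) -- node[below] {$x$} (b2);
  \draw[->] (b2) -- node[below] {$1$} (B);
  \draw[->] (a1) -- node[below,sloped] {$1-x$} (c);
  \draw[->] (a2) -- node[right] {$1-y$} (c);
  \draw[->] (b1) -- node[above,sloped] {$1-x$} (c);
  \draw[->] (c)  -- node[below,pos=0.65] {$1/2$} (T);
  \draw[->] (c)  -- node[above,pos=0.65] {$1/2$} (B);
\end{tikzpicture}
\caption{The pMC $\mdp_f$ for $f=3xy-x$, without the self-loops at $T$ and $\bot$.}
\label{fig:coin}
\end{figure}

\section{The minimum of a polynomial on the cube}

We need to know that a non-zero optimum cannot be arbitrarily close to zero. The
idea is to exhibit the optimum as a limit of eigenvalues of one matrix over
$\ZZ[t]$. This matrix occurs only in the analysis and is never computed.

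\begin{lemma}\label{lem:min}
Let $1\le n\le L$ be integers, and let $f,g\in\ZZ[x_1,\dots,x_n]$ have degree at
most $4$ and norm at most $2^L$. Let $\mu$ be the least value that $g$ takes on
the set of minimisers of $f$ over $[0,1]^n$. Then $\mu=0$ or
$|\mu|>2^{-2^{8L}}$.
\end{lemma}

\begin{proof}
\emph{Perturbation.} For each integer $t\ge1$, let $\xi_t$ minimise
\[
  t^2f+tg+\tfrac15\,(x_1^5+\dots+x_n^5)
\]
over $[0,1]^n$. Comparing with a minimiser $\xi$ of $f$ at which $g(\xi)=\mu$
gives
\[
  t^2\bigl(f(\xi_t)-f(\xi)\bigr)+t\bigl(g(\xi_t)-\mu\bigr)\le n/5 .
\]
The first summand is non-negative and $g$ is bounded on the cube. Hence
$\limsup g(\xi_t)\le\mu$ and $f(\xi_t)\to f(\xi)$. Every accumulation point of
$(\xi_t)$ thus minimises $f$, so $g\ge\mu$ there. It follows that
$g(\xi_t)\to\mu$.

Either the $i$-th coordinate of $\xi_t$ is $0$ or $1$, or the $i$-th partial
derivative of the objective vanishes at $\xi_t$. Accordingly, $(t,\xi_t)$
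satisfies
\begin{equation}\label{eq:rule}
  x_i^4=r_i,\qquad\text{where}\quad r_i=x_i
  \quad\text{or}\quad r_i=-t^2\,\partial_if-t\,\partial_ig .
\end{equation}
There are $2^n$ choices for $(r_1,\dots,r_n)$, so one of them works for
infinitely many $t$. From now on we consider only those $t$. Each
$r_i\in\ZZ[t,x]$ has degree at most $3$ in $x$ and norm at most $H:=8\cdot2^L$.

\emph{An eigenvalue.} Let $B$ be the set of the $4^n$ monomials in $x$ whose
exponents are all at most $3$. Every monomial of degree $d$ in $x$ agrees, at all
points $(t,\xi_t)$, with a $\ZZ[t]$-linear combination of $B$ of norm at most
$H^d$. This follows by induction on $d$. A monomial outside $B$ has a factor
$x_i^4$, and replacing that factor by $r_i$ lowers the degree in $x$ and
multiplies the norm by at most $H$.

For $b\in B$, the polynomial $gb$ has degree at most $3n+4$ and norm at most
$2^L$. So there is a matrix $A\in\ZZ[t]^{B\times B}$ such that, for all $b\in B$,
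\[
  gb=\sum_{b'\in B}A_{b,b'}\,b'\ \text{ at every }(t,\xi_t),
  \qquad\text{and}\qquad
  \sum_{b'\in B}\norm{A_{b,b'}}\le2^LH^{3n+4}.
\]
The vector $(b(\xi_t))_{b\in B}$ is non-zero because $1\in B$. It is therefore an
eigenvector of $A(t)$ with eigenvalue $g(\xi_t)$. In other words,
$\chi(t,g(\xi_t))=0$ for
\[
  \chi(t,\lambda):=\det(\lambda I-A(t))\in\ZZ[t,\lambda].
\]
The norms in each row of $\lambda I-A$ sum to at most $H^{3n+5}$. By the Leibniz
formula, $\norm\chi$ is at most the product of these row sums. Thus
\[
  \log_2\norm\chi\le(L+3)(3n+5)\,4^n\le32L^2\,4^L<2^{8L}.
\]

\emph{The limit.} The polynomial $\chi$ is monic in $\lambda$, hence non-zero.
Let $t^e$ be the highest power of $t$ in $\chi$, and let $p\in\ZZ[\lambda]$ be
its coefficient. Dividing $\chi(t,g(\xi_t))=0$ by $t^e$ and letting $t\to\infty$
gives $p(\mu)=0$. Suppose that $0<|\mu|\le1$, since otherwise there is nothing to
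prove. After cancelling a power of $\lambda$, the constant term $p_0$ of $p$ is a
non-zero integer. Then $p(\mu)=0$ yields
$1\le|p_0|\le|\mu|\,\norm p\le|\mu|\,\norm\chi$, and the claim follows.
\end{proof}

\section{The hardness of reachability in pMCs}

\paragraph{Non-strict inequalities.}
We begin with the first main result of~\cite{WJPK19}.

\begin{theorem}\label{thm:nonstrict}
$\exists\reach^{\le}_*$ and $\exists\reach^{\ge}_*$ are ETR-hard for acyclic
simple pMCs.
\end{theorem}

The next lemma serves both parameter domains at once.

\begin{lemma}\label{lem:nonstrict}
From an existential sentence $\varphi$ one can compute in polynomial time a
non-negative, non-zero integer polynomial $f$ of degree at most $4$ such that:
\begin{itemize}
\item if $\varphi$ is true, then $f$ has a zero in the open cube;
\item if $\varphi$ is false, then $f$ has no real zero.
\end{itemize}
\end{lemma}

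\begin{proof}
Take $q(x_1,\dots,x_n)$ from Lemma~\ref{lem:quartic} and put
\[
  F(u_1,\dots,u_n,w):=w^4\,q\Bigl(\frac{2u_1-1}{w},\dots,\frac{2u_n-1}{w}\Bigr).
\]
This is an integer polynomial of degree at most $4$. It is non-negative for
$w\ne0$, and hence everywhere. A zero $(u,w)$ of $F$ with $w\ne0$ gives the zero
$x_i=(2u_i-1)/w$ of $q$. Conversely, a zero $x$ of $q$ gives zeros
\begin{equation}\label{eq:line}
  \Bigl(\frac{1+wx_1}2,\dots,\frac{1+wx_n}2,\,w\Bigr)
\end{equation}
of $F$. These lie in the open cube whenever $0<w<1$ and $w|x_i|<1$ for all $i$.

It remains to keep $w$ away from $0$. Let $L\ge n+1$ be the least integer with
$\norm F\le2^L$. Put $k=8L$ and $\delta=2^{-2^k}$, and define
\[
  f(u,y):=F(u,y_k)+(2y_0-1)^2+\sum_{j=1}^k(y_j-y_{j-1}^2)^2 .
\]
As $k$ is polynomially bounded, $f$ is computable in polynomial time. It vanishes
exactly when $y_j=2^{-2^j}$ for all $j$ and $F(u,\delta)=0$. In particular, if
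$f$ has a real zero, then so does $q$, and $\varphi$ is true.

Now let $\varphi$ be true. By~\eqref{eq:line}, $F$ has a zero in the cube with
$w>0$. So the minimisers of $F$ over the closed cube are its zeros there, and the
least value of $-w$ on them is negative. Lemma~\ref{lem:min}, applied to $F$ and
$-w$, gives a zero $(u,w)$ of $F$ in the closed cube with $w>\delta$. The
corresponding zero $x$ of $q$ satisfies $|x_i|\le1/w<1/\delta$.
Using~\eqref{eq:line} with this $x$ and with $w=\delta$, we obtain a zero of $f$
in the open cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstrict}]
Take $f$ from Lemma~\ref{lem:nonstrict}. For either choice of $*$, the sentence
$\varphi$ is true if and only if $f(\val)\le0$ for some $\val\in\Par^*$. By
Lemma~\ref{lem:coin}, this inequality says that $\mdp_f[\val]$ reaches $T$ with
probability at most $\frac12$. It also says that $\mdp_{-f}[\val]$ reaches $T$
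with probability at least $\frac12$.
\end{proof}

\paragraph{Strict inequalities.}
One more summand handles the remaining two comparisons.

\begin{theorem}\label{thm:strict}
$\exists\reach^{<}_*$ and $\exists\reach^{>}_*$ are ETR-hard for acyclic simple
pMCs.
\end{theorem}

\begin{lemma}\label{lem:strict}
From an existential sentence $\varphi$ one can compute in polynomial time an
integer polynomial $G$, of polynomially bounded degree, such that:
\begin{itemize}
\item if $\varphi$ is true, then $G<0$ at some point of the open cube;
\item if $\varphi$ is false, then $G>0$ on the whole closed cube.
\end{itemize}
\end{lemma}

\begin{proof}
Take $f$ from Lemma~\ref{lem:nonstrict}. Let $L$ be the least integer such that
$f$ has at most $L$ variables and $\norm f\le2^L$, and put $\ell=8L$. If
$\varphi$ is false, Lemma~\ref{lem:min} with $g=f$ shows that $f>2^{-2^\ell}$ on
the closed cube.

With fresh variables $z_1,\dots,z_\ell$, define
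\[
  h_0:=-1,\quad h_j:=z_j\,(z_j+h_{j-1}),
  \qquad\qquad
  c_0:=1,\quad c_j:=c_{j-1}^2/4 .
\]
By induction, the minimum of $h_j$ over the closed cube is $-c_j$, and it is
attained in the open cube. Indeed, for $z_j\ge0$ we have
\[
  h_j\ \ge\ z_j\,(z_j-c_{j-1})\ =\ \bigl(z_j-c_{j-1}/2\bigr)^2-c_j\ \ge\ -c_j,
\]
with equality when $h_{j-1}=-c_{j-1}$ and $z_j=c_{j-1}/2\in(0,1)$. Since
$c_1=2^{-2}$ and $c_j\le c_{j-1}^2$, we have $0<c_\ell\le2^{-2^\ell}$. Each step
adds one term and raises the degree by at most one, except that $h_1$ has degree
$2$. So $h_\ell$ has $\ell+1$ terms and degree $\ell+1$.

Put $G:=f+h_\ell$. The two summands share no variable. If $\varphi$ is true, $G$
therefore takes the value $-c_\ell<0$ in the open cube. If $\varphi$ is false,
then $G>2^{-2^\ell}-c_\ell\ge0$ on the closed cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
For either choice of $*$, the sentence $\varphi$ is true if and only if
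$G(\val)<0$ for some $\val\in\Par^*$. By Lemma~\ref{lem:coin}, we may use
$\mdp_G$ for $<$ and $\mdp_{-G}$ for $>$.
\end{proof}

Lemma~\ref{lem:strict} is strict in both of its cases. Hence $\mdp_G$ also works
for $\le$, and $\mdp_{-G}$ for $\ge$: up to exchanging $T$ and $\bot$, one pMC
serves every variant.

\section{The hardness of reachability in pMDPs}

No further construction is needed for pMDPs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A pMC is a pMDP with exactly one scheduler, so the quantifier over $\Sigma$ has
no effect on it. Theorems~\ref{thm:nonstrict} and~\ref{thm:strict} therefore give
all the lower bounds, and Proposition~\ref{pro:member} gives the upper bounds.
\end{proof}

To obtain hardness for acyclic pMDPs with exactly one non-deterministic state, as
stated in~\cite{WJPK19}, give the initial state a second copy of its action.

\section{Conclusions}

We have derived the ETR-completeness of parameter synthesis for pMCs and pMDPs
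directly from the definition of ETR. The comparison operator, the parameter
domain and the treatment of non-determinism make no difference to the complexity,
and one family of acyclic chains shows this. The reduction needs a growing number
of parameters, so it says nothing about the questions in~\cite{WJPK19} on pMDPs
with a fixed number of parameters.

\appendix

\section{Proof of Lemma~\ref{lem:quartic}}\label{app:quartic}

Push negations to the atoms and remove them by trichotomy. Replace $a=b$ by
$a-b=0$, and replace $a<b$ by $(b-a)y^2-1=0$ with a fresh existentially
quantified variable $y$. No negation remains, so the new quantifiers can be moved
to the front. Working upwards from the atoms, merge $a=0\vee b=0$ into $ab=0$,
and $a=0\wedge b=0$ into $a^2+b^2=0$. If repeated subterms are shared, the result
asks whether an arithmetic circuit of linear size can output $0$.

Introduce a variable $z$ for every gate, together with its defining equation
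$z=x+y$, $z=x-y$, $z=xy$, $z=0$ or $z=1$. Add an equation that sets the output to
$0$. This quadratic system is solvable if and only if $\varphi$ is true. Let $q$
be the sum of the squared differences between the two sides of each
equation.\qed

\section{The ETR encoding}\label{app:encoding}

Consider first an MDP without parameters. Let $u^\sigma(s)$ be the probability of
reaching $T$ from $s$ under $\sigma$. Let $u^{\max}$ and $u^{\min}$ be the
pointwise maximum and minimum over $\sigma\in\Sigma$. For $v\colon S\to\RR$,
write $(P_av)(s)=\sum_{s'}P(s,a,s')\,v(s')$. The Bellman
equations~\cite[Section~10.6]{BK08} state that, for $s\notin T$,
\[
  u^{\max}(s)=\max_{a\in\Act(s)}(P_au^{\max})(s),
  \qquad
  u^{\min}(s)=\min_{a\in\Act(s)}(P_au^{\min})(s).
\]

A \emph{certificate} consists of values $v\colon S\to[0,1]$ with $v=1$ on $T$,
and ranks $r\colon S\to\RR$. For $s\notin T$ and $a\in\Act(s)$, consider the
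conditions
\begin{align*}
  \mathsf U_{s,a}:\quad & v(s)\ge(P_av)(s),\\
  \mathsf L_{s,a}:\quad & v(s)=0\ \vee\
    \Bigl(v(s)\le(P_av)(s)\ \wedge
    \bigvee_{s'\in S}\bigl(P(s,a,s')>0\wedge r(s')<r(s)\bigr)\Bigr).
\end{align*}

\begin{lemma}\label{lem:cert}
The following hold in every MDP.
\begin{enumerate}
\item Fix a certificate and a scheduler $\sigma$. If $\mathsf U_{s,\sigma(s)}$
holds for all $s\notin T$, then $u^\sigma\le v$. If $\mathsf L_{s,\sigma(s)}$
holds for all $s\notin T$, then $v\le u^\sigma$.
\item Some certificate with $v=u^{\max}$ satisfies all $\mathsf U_{s,a}$, and
some certificate with $v=u^{\min}$ satisfies all $\mathsf L_{s,a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under $\mathsf U$, induction on $k$ shows that $v$ bounds from above the
probability of reaching $T$ within $k$ steps. Hence $u^\sigma\le v$.

Under $\mathsf L$, suppose that $d:=\max(v-u^\sigma)$ is positive. Among the
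states that attain $d$, choose $s$ of least rank. Then $s\notin T$ and $v(s)>0$,
so
\[
  d=v(s)-u^\sigma(s)\le\bigl(P_{\sigma(s)}(v-u^\sigma)\bigr)(s)\le d .
\]
Thus every successor of $s$ under $\sigma(s)$ attains $d$. One of them has
smaller rank than $s$, a contradiction.

(2) The inequalities between $v$ and $P_av$ follow from the Bellman equations, so
only the ranks for $u^{\min}$ are missing. Give rank $0$ to the states of $T$.
For $i=1,2,\dots$, give rank $i$ to each unranked state in which every enabled
action has a successor of rank below $i$. A state that is never ranked has an
action all of whose successors are never ranked. Choosing such actions avoids $T$
forever. So $u^{\min}=0$ on these states, and their ranks can be set arbitrarily.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:member}]
Let $\mathsf C=\mathsf U$ if ${\bowtie}\in\{<,\le\}$, and $\mathsf C=\mathsf L$
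otherwise. Consider the statement that there are $\val\in\Par^*$ and a
certificate $(v,r)$ for $\mdp[\val]$ with
\[
  v(\sinit)\bowtie\tfrac12\quad\wedge\quad
  \bigwedge_{s\notin T}\ \mathcal Q\,a\in\Act(s).\ \mathsf C_{s,a}.
\]
The quantifier over actions is a finite conjunction or disjunction. After
clearing denominators, this is an existential sentence of polynomial size.

If the sentence holds, Lemma~\ref{lem:cert}(1) gives
$u^\sigma(\sinit)\bowtie\frac12$ in $\mdp[\val]$. This applies to all $\sigma$
when $\mathcal Q=\forall$. When $\mathcal Q=\exists$, it applies to a scheduler
that picks a witnessing action in each state.

Conversely, let $\val$ witness a positive instance. If $\mathcal Q=\forall$,
apply Lemma~\ref{lem:cert}(2) to $\mdp[\val]$. The resulting value $v(\sinit)$ is
attained by some scheduler, so it meets the threshold. If $\mathcal Q=\exists$,
apply Lemma~\ref{lem:cert}(2) to the MC induced by a witnessing scheduler.
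\end{proof}

\end{document}
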